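\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\gi}{\gamma_{\rm imp}}
\newcommand{\gb}{\gamma_{\rm bulk}}
\newcommand{\vi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
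\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[thm]{\it Remark}}
\newcommand{\bprf}{\noindent{\it Proof.}\ }
\newcommand{\eprf}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\\}

\begin{document}

\title{Entanglement across an impurity for quasifree fermions in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study free fermions on finitely many leads which are joined by an arbitrary finite impurity and carry arbitrary temperatures and chemical potentials. In the steady state, we determine the R\'enyi entropies of all orders and the logarithmic negativity for any union of a given number of intervals, with an error which is bounded uniformly in their lengths and positions. In the ground state, this proves the Eisler--Peschel formula for the effective central charge for every such impurity. Out of equilibrium, the impurity contributes a different coefficient, given explicitly by the scattering matrix. At zero temperature, we also obtain the entropy produced after the leads are connected, again up to a bounded error. The proofs rest on the Toeplitz plus Hankel structure of the steady state produced by the wave operator.
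\end{abstract}

\section{Introduction}

In the ground state of a critical chain, the entanglement entropy of $n$ consecutive sites grows like $\log n$, and each endpoint of the interval contributes one sixth of the central charge to the prefactor. For quasifree fermions, this law is an instance of the Szeg\H o asymptotics for discontinuous symbols, see Landau and Widom \cite{LW}, Widom \cite{W}, Jin and Korepin \cite{JK}, and, for a proof covering all R\'enyi entropies, Leschke {\it et al.} \cite{LSS}. Matrix symbols have been treated by Bollmann and M\"uller \cite{BM} and Basor {\it et al.} \cite{BEV}. Moreover, M\"uller and Schulte \cite{MS} have shown that a potential located deep inside the region leaves the prefactor unchanged (in one dimension, for R\'enyi indices larger than one).

An impurity located at an endpoint does change the prefactor, as observed numerically by Peschel \cite{P}. After the work of Sakai and Satoh \cite{SS} on bosons, Eisler and Peschel \cite{EP1} used a conformal mapping to express this so-called effective central charge through the transmission probability at the Fermi energy. Their formula is expected to hold for every local impurity, see Eisler and Garmon \cite{EG}, and it has been extended to scale invariant junctions by Calabrese {\it et al.} \cite{CMV}. If the scattering does not depend on the energy, an algebraic identity reduces the problem to the homogeneous one, see Peschel and Eisler \cite{PE}. In general, there is no such identity, and we are not aware of a published proof, even for a single modified site. The correlation matrix is then the sum of a Toeplitz and a Hankel matrix whose symbols jump at the same points, and it does not belong to the classes analyzed by Deift {\it et al.} \cite{DIK} and Basor and Ehrhardt \cite{BE}.

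Less is known in a nonequilibrium steady state (NESS). For the homogeneous chain between two temperatures, whose NESS is described in Aschbacher and Pillet \cite{AP}, Eisler and Zimbor\'as \cite{EZ1} found a logarithmically growing mutual information. For a voltage biased impurity, Fraenkel and Goldstein \cite{FG1,FG2,FG3} derived volume laws and logarithmic corrections by partly heuristic Toeplitz methods. These corrections refer to intervals so far from the impurity that the Hankel part of their correlation matrices can be dropped. As for the entropy produced after the leads are connected, the linear term has been predicted by Klich and Levitov \cite{KL}, and the logarithmic growth without bias by Eisler and Peschel \cite{EP2}. Logarithmic corrections at finite bias have been studied by Muzykantskii and Adamov \cite{MA} for the counting statistics, and by Gamayun {\it et al.} \cite{GZI}, who caution that the coefficient in the entropy may fail to be universal.

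In the present paper, we treat these questions for an arbitrary finite, particle number conserving impurity. Theorem \ref{thm:main} gives the entropies and the negativity of unions of intervals in the NESS up to a bounded error, at any distance from the impurity. It contains the formula of Eisler and Peschel (Corollary \ref{cor:ceff}). It also yields the coefficient which replaces the effective central charge out of equilibrium, and the crossover to the regime of Fraenkel and Goldstein (Corollary \ref{cor:bias}). We have not found these two formulas for the NESS in the literature. Theorem \ref{thm:time} shows that the same coefficient governs the logarithmic growth in time at zero temperature. We do not prove that the bounded remainders converge.

Our starting point is the idea used by Aschbacher \cite{A} for the emptiness formation probability: the explicit wave operator turns the NESS into the sum of a Toeplitz, a Hankel, and a finite rank operator. In \cite{A}, the Hankel operator is of trace class. At zero temperature, it is in general not even compact, and it carries the effective central charge. We absorb it by unfolding each lead into an incoming and an outgoing half line, so that the impurity becomes one more endpoint, at which the subsystem jumps between two noncommuting projections. The energy dependence of the scattering matrix is then removed one dyadic shell at a time, at a summable cost in trace norm. What remains is computed by the classical Mellin calculus of Gohberg and Krupnik, see B\"ottcher and Silbermann \cite{BS}. The singularities of the entropy function are handled with Schatten quasinorms, as in Sobolev \cite{S}.

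Section \ref{sec:setting} introduces the junction, its NESS, and the entanglement quantities. The NESS is analyzed in Section \ref{sec:ness}, and the time evolution in Section \ref{sec:time}. The appendices contain the wave operator, the operator ideal estimates, and the trace formula on which both theorems rely.

\section{Nonequilibrium setting}
\label{sec:setting}

The system consists of a finite sample and $m$ half infinite leads. Its one-particle Hilbert space is
\[
\hh:=\hh_{\rm s}\oplus\ell^2(\N,\C^m),\qquad \N=\{1,2,\dots\},
\]
where $\hh_{\rm s}$ is spanned by the finitely many sites of the sample. We identify a gauge invariant quasifree state $\omega$ on the CAR algebra over $\hh$ with its density $0\le C\le1$, defined by $\omega(a^*(f)a(g))=(g,Cf)$.

\begin{definition}[Dynamics]
Let $h_{\rm s}$ be selfadjoint on $\hh_{\rm s}$, and let $v:\hh_{\rm s}\to\C^m$ be linear. The Hamiltonian $h$ is given by
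\[
h[\xi,f]:=\big[h_{\rm s}\xi-\tfrac12v^*f(1),\ x\mapsto-\tfrac12(f(x+1)+f(x-1))\big],\qquad f(0):=v\xi .
\]
The decoupled Hamiltonian $h_0$ is obtained by setting $v=0$. The dispersion relation is $e(k):=-\cos k$, and the scattering matrix is
\begin{equation}\label{S}
S(k):=-(1-\e^{\ii k}M(k))^{-1}(1-\e^{-\ii k}M(k)),\qquad
M(k):=\tfrac12v(h_{\rm s}-e(k))^{-1}v^* .
\end{equation}
\end{definition}

\begin{remark}
By Lemma \ref{lem:wave} of Appendix \ref{app:wave}, $S$ is smooth and unitary on the circle $\T=\R/2\pi\Z$, and $S(-k)=S(k)^*$. For $m=2$, the definition covers every finitely supported perturbation of the one-particle Hamiltonian of the isotropic XY chain, and we write $\mT(k):=|S_{21}(k)|^2$ for the transmission probability.
\end{remark}

\begin{definition}[Initial state]
For $\beta_j\in[0,\infty]$ and $\mu_j\in\R$, let $\varrho_j(e):=(1+\e^{\beta_j(e-\mu_j)})^{-1}$, understood as the characteristic function of $e<\mu_j$ if $\beta_j=\infty$, and let $\varrho:=\diag(\varrho_1,\dots,\varrho_m)$. The initial density $C_0$ is the direct sum of an arbitrary density on the sample and of $\varrho_j(h_0)$ on the lead $j$ for $j=1,\dots,m$. The density at time $t$ is $C_t:=\e^{-\ii th}C_0\e^{\ii th}$.
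\end{definition}

\begin{definition}[NESS]
Let $\Omega$ be the strong limit of $\e^{-\ii th}\e^{\ii th_0}1_{\rm ac}(h_0)$ for $t\to\infty$. A NESS is a quasifree state with density
\begin{equation}\label{C}
C=\Omega C_0\Omega^*+C_{\rm pp},\qquad 0\le C_{\rm pp}\le1_{\rm pp}(h).
\end{equation}
\end{definition}

\begin{remark}
Since $1-1_{\rm ac}(h)$ has finite rank by Lemma \ref{lem:wave}, every weak limit point of $C_t$ for $t\to\infty$ has the form \eqref{C}, by the argument given in \cite{A}. We do not require the bound state part $C_{\rm pp}$ to be stationary, since all our estimates are uniform in it. If all the $\varrho_j$ coincide, the equilibrium density $\varrho_1(h)$ has the form \eqref{C}, too. In particular, the ground states are included.
\end{remark}

We next specify the quantities to be studied.

\begin{definition}[Entanglement]
Let $A_1,A_2$ be disjoint finite sets of sites, and let $\omega_A$ be the density matrix of the state restricted to $A:=A_1\cup A_2$. For $\alpha>0$, the R\'enyi entropy and the logarithmic negativity are
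\[
\mS_\alpha(A):=\frac{\log\tr\omega_A^\alpha}{1-\alpha},\qquad
\mE(A_1,A_2):=\log\|\omega_A^{{\rm t}_2}\|_1 .
\]
Here, $\mS_1$ is the von Neumann entropy, and ${\rm t}_2$ is the partial transposition on $A_2$ in a Jordan--Wigner representation in which $A_1$ precedes $A_2$.
\end{definition}

Both quantities will be expressed through the density $C$ and the operator $Z:=1_{A_1}-1_{A_2}$ by means of the following class of functions.

\begin{definition}[Admissible expressions]
A continuous function $f:\R\to\R$ is admissible if it is smooth outside a finite set and if there is a $\delta\in(0,1)$ such that $f^{(j)}(\lambda)=\mO(|\lambda-\lambda_0|^{\delta-j})$ near each point $\lambda_0$ of this set, for all $j\ge1$. An admissible expression $\Phi(X,Y)$ is built from two bounded operators $X,Y$ and the identity by finitely many linear combinations, products, adjoints, and substitutions $\Psi\mapsto f(\re\Psi)$ with admissible $f$, where $\re\Psi:=(\Psi+\Psi^*)/2$.
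\end{definition}

Let $f_\alpha(\lambda):=(1-\alpha)^{-1}\log(\lambda^\alpha+(1-\lambda)^\alpha)$ on $[0,1]$, with the usual limit for $\alpha=1$, and $f_\alpha:=0$ elsewhere. Moreover, let $f_{\rm n}(\lambda):=\frac12\log[\frac12+\frac12\max(1-\lambda^2,0)^{1/2}]$. These functions are admissible. With $G:=\re(Y^2(2X-1)Y^2)$, we set
\begin{align*}
\Phi_\alpha(X,Y)&:=f_\alpha(\re(YXY)),\\
\Phi_{\rm n}(X,Y)&:=\tfrac12\log(1+G^2)+f_{\rm n}\big(\re[(1+G^2)^{-1/2}(YG+GY)(1+G^2)^{-1/2}]\big).
\end{align*}
Both expressions vanish for $Y=0$.

\begin{lemma}[Trace representation]\label{lem:trace}
We have
\[
\mS_\alpha(A)=\tr\Phi_\alpha(C,Z),\qquad |\mE(A_1,A_2)-\tr\Phi_{\rm n}(C,Z)|\le\tfrac12\log2 .
\]
\end{lemma}

\bprf
The first identity holds since $\omega_A$ factorizes in an eigenbasis of $1_AC1_A$, and $Z$ is unitary on $\ell^2(A)$. For the second assertion, we use two known facts. By Eisler and Zimbor\'as \cite{EZ2}, we have $\omega_A^{{\rm t}_2}=\frac{1-\ii}2O_++\frac{1+\ii}2O_-$ in a suitable basis, where $O_\pm$ arises from the expansion of $\omega_A$ in Majorana monomials on multiplying each Majorana operator of $A_2$ by $\pm\ii$. By Eisert {\it et al.} \cite{EEZ},
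\[
\log\|O_\pm\|_1=\tfrac12\tr\log\frac{1+G^2}2
+\tr\log\Big[\Big(\frac{1+G_\times}2\Big)^{1/2}+\Big(\frac{1-G_\times}2\Big)^{1/2}\Big],
\]
where the traces are over $\ell^2(A)$, $G=1_A(2C-1)1_A$, and $G_\times$ is similar to $(1+G^2)^{-1}(ZG+GZ)$. The right hand side equals $\tr\Phi_{\rm n}(C,Z)$. The triangle inequality gives $\|\omega_A^{{\rm t}_2}\|_1\le\sqrt2\|O_+\|_1$, as in \cite{EEZ}. Conversely, conjugation with the parity $\Pi$ of $A_2$ exchanges $O_+$ and $O_-$. Hence, $O_+=\frac{1+\ii}2\omega_A^{{\rm t}_2}+\frac{1-\ii}2\Pi\omega_A^{{\rm t}_2}\Pi$, and $\|O_+\|_1\le\sqrt2\|\omega_A^{{\rm t}_2}\|_1$.
\eprf

\section{NESS entanglement asymptotics}
\label{sec:ness}

We regard the leads as a subspace of $\ell^2(\Z,\C^m)$, which we identify with $L^2(\T,\C^m;\dd k/2\pi)$ through $\hat f(k)=\sum_xf(x)\e^{\ii kx}$. We write $P_y$ and $P_I$ for the projections onto the positions $x>y$ and $x\in I$, we set $P:=P_0$, and $R$ is the reflection $k\mapsto-k$. The same notation is used on $L^2(\R,\C^m)$, with the same sign in the Fourier transform. Moreover, $\theta$ is the characteristic function of $0<k<\pi$, and
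\[
J:=S^*R=RS
\]
is a selfadjoint unitary operator with $J\theta=(1-\theta)J$.

A family of operators is called negligible if it is bounded in the Schatten quasinorm $\|\cdot\|_p$ for every $p>0$, and $X\approx Y$ means that $X-Y$ is negligible. The parameters of the family are those in which uniformity is claimed. The properties of this relation are collected in Appendix \ref{app:ideal}.

The following is the structural result of \cite{A}, extended to our junction.

\begin{proposition}[Toeplitz plus Hankel structure]\label{prop:TH}
Let the symbol $a$ be defined, for $0<k<\pi$, by
\[
a(k):=\varrho(e(k)),\qquad a(-k):=S(k)\varrho(e(k))S(k)^* .
\]
Then, $a$ commutes with $J$, and, up to an operator of bounded rank and norm,
\[
C=PaP+PaJP .
\]
\end{proposition}

\bprf
We have $S(k)a(k)S(k)^*=a(-k)$ for both signs of $k$, which means $JaJ=a$. By Lemma \ref{lem:wave}, $\Omega C_0\Omega^*=F^*aF$, whose compression to the leads is $P(1+J)\theta a(1+J)P$. Since $(1+J)\theta(1+J)=1+J$, and since $\hh_{\rm s}$ and the range of $1_{\rm pp}(h)$ are finite dimensional, the assertion follows.
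\eprf

The symbol $a$ is piecewise smooth. Its singularities lie in the finite set $\mJ\subset\T$ which consists of the thresholds $0,\pi$ and of the solutions of $e(k)=\mu_j$ for the leads with $\beta_j=\infty$. We now define the coefficients of the asymptotics. The Pauli matrices are denoted by $\sigma_1,\sigma_2,\sigma_3$.

\begin{definition}[Coefficients]\label{def:coeff}
For a H\"older continuous scalar or matrix function $\vi$ of $\tau\in[0,1]$, let
\[
\mU[\vi]:=\frac1{4\pi^2}\int_0^1\dd\tau\,\frac{\vi(\tau)-\tau\vi(1)-(1-\tau)\vi(0)}{\tau(1-\tau)},\qquad
p_\tau:=\begin{bmatrix}\tau&\ii\sqrt{\tau-\tau^2}\\-\ii\sqrt{\tau-\tau^2}&1-\tau\end{bmatrix}.
\]
For an admissible expression $\Phi$ and Hermitian $z,z'\in\C^{m\times m}$, we define, on $\C^2\otimes\C^m$,
\begin{equation}\label{Uk}
U_k(z,z'):=\mU\Big[\Phi\big(a(k+0)\oplus a(k-0),\ (1-p_\tau)\otimes z+p_\tau\otimes z'\big)\Big].
\end{equation}
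With $J_k:=\sigma_1\otimes S(k)$ for $k\in\{0,\pi\}$ and $J_k:=0$ otherwise, the volume, the bulk, and the impurity coefficients are
\begin{align}
\Gamma(z)&:=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\tr\Phi(a(k),z),\\
\gb(z,z')&:=\sum_{k\in\mJ}\tr U_k(z,z'),\\
\gi(z)&:=\frac12\sum_{k\in\mJ}\tr\big[(1+J_k)\,U_k(S(k)^*zS(k),z)\big].\label{gimp}
\end{align}
\end{definition}

The functional $\mU$ is the one of Widom \cite{W}. The integral in \eqref{Uk} converges by Lemma \ref{lem:calc}(c).

\begin{lemma}[Symmetries]\label{lem:sym}
The matrices $U_k$ have the following properties.
\begin{enumerate}
\item[(a)] If $z=z'$, or if $a$ is continuous at $k$, then $\tr U_k(z,z')=\tr J_kU_k(z,z')=0$.
\item[(b)] $\tr U_k(z,z')=\tr U_k(z',z)$.
\item[(c)] $\tr U_k(S(k)^*z'S(k),S(k)^*zS(k))=\tr U_{-k}(z,z')$. In particular, $k$ and $-k$ contribute equally to \eqref{gimp}.
\end{enumerate}
\end{lemma}

\bprf
If $z=z'$, the argument of $\mU$ in \eqref{Uk} is constant. If $a$ is continuous at $k$, it equals $(1-p_\tau)\otimes\Phi(a(k),z)+p_\tau\otimes\Phi(a(k),z')$, and we have $\tr p_\tau=1$ and $\tr\sigma_1p_\tau=0$. Assertion (b) follows from $1-p_\tau=\sigma_3p_{1-\tau}\sigma_3$ and the invariance of $\mU$ under $\tau\mapsto1-\tau$. For (c), we conjugate with $\sigma_1\otimes S(k)$ and use $\sigma_1p_\tau\sigma_1=1-p_\tau$ and $S(k)a(k\pm0)S(k)^*=a(-k\mp0)$.
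\eprf

On the leads, $Z$ is the multiplication by a diagonal matrix $Z(x)$ with entries in $\{0,\pm1\}$. The geometry enters the asymptotics as follows.

\begin{definition}[Geometry]\label{def:geom}
Let $0=x_0<\dots<x_N$ be integers, $x_{N+1}:=\infty$, such that $Z(x)=Z_i$ is constant on $I_i:=(x_i,x_{i+1}]$. Thus, $Z_N=0$. Let $\ell_i:=x_{i+1}-x_i$. For $r\ge1$, let $i_1<\dots<i_s=N$ be the indices with $\ell_i>r$, and set
\[
\gamma(r):=\gi(Z_{i_1})+\sum_{\nu=1}^{s-1}\gb(Z_{i_\nu},Z_{i_{\nu+1}}).
\]
\end{definition}

In words, we erase the segments which cannot be resolved on the scale $r$, and we add one coefficient for the impurity and one for each remaining endpoint. The step function $\gamma$ vanishes beyond the largest finite $\ell_i$. Our main result reads as follows.

\begin{thm}[NESS entanglement]\label{thm:main}
Let $\Phi$ be an admissible expression with $\Phi(\,\cdot\,,0)=0$, and let $C$ be the density of a NESS. Then,
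\begin{equation}\label{main}
\tr\Phi(C,Z)=\sum_{i=0}^{N-1}\ell_i\,\Gamma(Z_i)+\int_1^\infty\frac{\dd r}r\,\gamma(r)+\mO(1),
\end{equation}
where the remainder is bounded by a constant depending only on $h$, $\varrho$, $\Phi$, and $N$. In particular, the right hand side gives $\mS_\alpha(A)$ for $\Phi=\Phi_\alpha$, and $\mE(A_1,A_2)$ for $\Phi=\Phi_{\rm n}$.
\end{thm}

\begin{remark}
The impurity may have any strength, and bound states, embedded eigenvalues, and threshold resonances are allowed. The lengths $\ell_i$ need not be comparable.
\end{remark}

\begin{remark}
Let all temperatures be positive, and let $S(0)$ and $S(\pi)$ be diagonal. Then, $a$ is continuous, which is the regularization observed in \cite{A}, and $\gamma=0$ by Lemma \ref{lem:sym}(a). Hence, the mutual information of two adjacent intervals in the same lead is bounded, wherever they are located. The logarithmic growth found in \cite{EZ1} is therefore destroyed by any impurity with $\mT(0)=\mT(\pi)=0$, such as the local magnetization of \cite{A}, however weak.
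\end{remark}

\bprf
For given $N$, there are finitely many choices of the $Z_i$, so we may fix them. All the relations $\approx$ below are uniform in the $x_i$, in $C_{\rm pp}$, and in the values of $Z$ on the sample.

\step{Step 1: Unfolding}
Let $V:\hh\to L^2(\T,\C^m)$ be $2^{-1/2}(1+J)P$ on the leads and zero on the sample. By Lemma \ref{lem:comm}(a), $JPJ=S^*RPRS\approx1-P$. Therefore,
\[
PJP\approx0,\qquad V^*V\approx1,\qquad VV^*\approx\tfrac12(1+J).
\]
Proposition \ref{prop:TH} states that $C\approx V^*aV$, and, since $JV=V$, we get $VC\approx aV$. Let $Z'$ be the part of $Z$ on the leads. The operator $Z'+JZ'J$ commutes with $J$, and $Z'JP\approx0$. Hence, $VZ\approx(Z'+JZ'J)V$. Again by Lemma \ref{lem:comm}(a),
\begin{equation}\label{Ztilde}
Z'+JZ'J\approx\tilde Z:=\sum_{i=0}^{N-1}\big(Z_iP_{I_i}+S^*Z_iS\,P_{(-x_{i+1},-x_i]}\big).
\end{equation}
Let $\tilde\Phi:=\Phi(a,\tilde Z)$. For each fixed geometry, $Z$ and $\tilde Z$ have finite rank, so that $\Phi(C,Z)$ and $\tilde\Phi$ are of trace class by Lemma \ref{lem:calc}(a) and $\Phi(\,\cdot\,,0)=0$. The same lemma gives $V\Phi(C,Z)\approx\tilde\Phi V$. Thus, $\Phi(C,Z)\approx V^*\tilde\Phi V$, and
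\begin{equation}\label{unfold}
\tr\Phi(C,Z)=\tfrac12\tr\tilde\Phi+\tfrac12\tr J\tilde\Phi+\mO(1).
\end{equation}

\step{Step 2: Passage to the line}
We insert a smooth partition of unity on $\T$ into \eqref{unfold}. Two of its members are supported in small arcs around $0$ and $\pi$, and the other two in $(0,\pi)$ and $(-\pi,0)$. For each member $\chi$, we choose a smooth real $\tilde\chi$ which is supported in the same arc and equals one on $\supp\chi$. For the first two members, we take $\tilde\chi$ even. For the last two, we have $\chi J\tilde\chi=0$ and $\tilde\Phi\tilde\chi\approx\tilde\chi\tilde\Phi$, and, hence,
\[
\tr\chi J\tilde\Phi=\tr\chi J\tilde\Phi\tilde\chi=\mO(1).
\]
It remains to compute $\tr B\tilde\Phi$ for $B=\chi$ and, at the two thresholds, for $B=\chi S^*R$. Let $T$ be the operator of Lemma \ref{lem:comm}(d) associated with $\tilde\chi$ and the chart $k\mapsto k-k_0$, where $k_0$ is the center of the arc. We extend $a$ and the coefficients in \eqref{Ztilde} from $\supp\tilde\chi$ to $\R$ by a smooth cutoff, and we denote the resulting operators on the line by $\Phi^\flat$ and $B^\flat$. Lemmas \ref{lem:comm}(d) and \ref{lem:calc}(a) yield $T\tilde\Phi\approx\Phi^\flat T$. Moreover, $B=T^*B^\flat T$ and $TT^*B^\flat=B^\flat$, and $B^\flat\Phi^\flat$ is of trace class by Proposition \ref{prop:line} of Appendix \ref{app:line}. Hence,
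\[
\tr B\tilde\Phi=\tr B^\flat\Phi^\flat+\mO(1).
\]

\step{Step 3: Evaluation}
We apply Proposition \ref{prop:line} to the partition of $\R$ by the points $\pm x_i$ and sum over $\chi$. Since $\tr\Phi(a(k),S(k)^*Z_iS(k))=\tr\Phi(a(-k),Z_i)$, the volume term of $\tr\tilde\Phi$ is $2\sum_{i<N}\ell_i\Gamma(Z_i)$. On the scale $r$, the pairs of neighboring values are
\[
(Z_{i_\nu},Z_{i_{\nu+1}}),\qquad(S^*Z_{i_{\nu+1}}S,S^*Z_{i_\nu}S),\qquad(S^*Z_{i_1}S,Z_{i_1}).
\]
By Lemma \ref{lem:sym}(c), each of the first two contributes $\gb(Z_{i_\nu},Z_{i_{\nu+1}})$ to the integrand for $\tr\tilde\Phi$. The central pair contributes both to $\tr\tilde\Phi$ and to $\tr J\tilde\Phi$, and the sum is $2\gi(Z_{i_1})$. Inserting this into \eqref{unfold}, we obtain \eqref{main}. The last assertion follows from Lemma \ref{lem:trace}.
\eprf

We now evaluate the coefficients in two cases. For $\mT\in[0,1]$, let
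\[
\kappa_\alpha(\mT):=2\,\mU\Big[f_\alpha\Big(\tfrac12+\tfrac12\sqrt{1-4\mT\tau(1-\tau)}\Big)\Big],\qquad
\lambda_\alpha(\mT):=\mU[f_\alpha(\mT\tau)].
\]
For $\mT=1$, these reduce to the familiar value $\kappa_\alpha(1)=2\lambda_\alpha(1)=(1+\alpha)/(12\alpha)$.

\begin{corollary}[Effective central charge]\label{cor:ceff}
Let $\beta_j=\infty$ and $\mu_j=e(k_F)$ for all $j$, where $0<k_F<\pi$.
\begin{enumerate}
\item[(a)] Let $Q$ be the projection in $\C^m$ onto $m'$ of the leads, and let $\mT_1,\dots,\mT_{m'}$ be the eigenvalues of $QS(k_F)^*(1-Q)S(k_F)Q$ on the range of $Q$. If $A$ consists of the first $n$ sites of these leads, then, for all $\alpha>0$,
\[
\mS_\alpha(A)=\sum_{j=1}^{m'}\big(\kappa_\alpha(1)+\kappa_\alpha(\mT_j)\big)\log n+\mO(1).
\]
\item[(b)] If $m=2$ and $A_j$ consists of the first $n_j$ sites of the lead $j$, then
\[
\mE(A_1,A_2)=\kappa_{1/2}(\mT(k_F))\log\min(n_1,n_2)+\mO(1).
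\]
\end{enumerate}
\end{corollary}

\begin{remark}
After the substitution $2\tau-1=\tanh\varepsilon$, $\kappa_\alpha$ is the integral evaluated in \cite{EP1,PE}. With $s=\sqrt\mT$, the effective central charge is
\[
6\kappa_1(\mT)=-\frac6{\pi^2}\sum_\pm(1\pm s)\big[\log(1\pm s)\log s+\Li_2(\mp s)\big].
\]
The negativity across a defect has been studied by Gruber and Eisler \cite{GE}.
\end{remark}

\bprf
Here, $a$ is the characteristic function of $|k|<k_F$, so that $\Gamma=0$, and only $\pm k_F$ contribute to $\gamma$. Let $X,Y$ be the arguments of $\Phi$ in \eqref{Uk}. If $z,z'$ are projections, so are $X$ and $Y$, and $YXY$ has the same nonzero eigenvalues as $XYX$. At $k_F$, this gives
\[
\tr\Phi_\alpha(X,Y)=\tr f_\alpha(\tau z+(1-\tau)z'),
\]
and the same holds at $-k_F$ with $\tau$ replaced by $1-\tau$. Hence, $\gb(Q,0)=m'\kappa_\alpha(1)$. The squared sines of the principal angles between $Q$ and $S(k_F)^*QS(k_F)$ are the $\mT_j$. Apart from zeros, the eigenvalues of the convex combination of these two projections are therefore $\frac12\pm\frac12\sqrt{1-4\mT_j\tau(1-\tau)}$. Since $f_\alpha(\lambda)=f_\alpha(1-\lambda)$, we get $\gi(Q)=\sum_j\kappa_\alpha(\mT_j)$, and (a) follows.

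As for (b), let $0\le X\le1$. If $Y$ or $-Y$ is a projection, then $\Phi_{\rm n}(X,Y)=0$, since $f_{\rm n}(2\lambda/(1+\lambda^2))=-\frac12\log(1+\lambda^2)$ for $|\lambda|\le1$. As $a$ is scalar, $\Gamma$ and $\gb$ split into sums over the leads and, hence, vanish. Likewise, $\gi$ contributes only for $z=\diag(1,-1)$, that is, for $r<\min(n_1,n_2)$. In this case, $Y^2=G^2=1$, and $\tr\Phi_{\rm n}(X,Y)=\frac12\sum_\pm\tr\Phi_{1/2}(X,(1\pm Y)/2)$. The computation in (a) then gives $\gi(z)=\kappa_{1/2}(\mT(k_F))$.
\eprf

\begin{corollary}[Voltage bias]\label{cor:bias}
Let $m=2$, $\beta_j=\infty$, and $\mu_j=e(k_j)$ with $0<k_2<k_1<\pi$. Let $A$ consist of the sites $d<x\le d+n$ of the second lead. Then, uniformly in $d\ge0$ and $n\ge1$,
\[
\mS_\alpha(A)=n\int_{k_2}^{k_1}\frac{\dd k}{2\pi}f_\alpha(\mT(k))
+(\gb+\gi)\log n+(\gb-\gi)\log\min(1+d,n)+\mO(1),
\]
where
\begin{align}
\gi&=\lambda_\alpha(\mT(k_1))+\lambda_\alpha(\mT(k_2)),\label{gbias}\\
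\gb&=\lambda_\alpha(1)+\lambda_\alpha(\mT(k_1))+\lambda_\alpha(1-\mT(k_2)).\nonumber
\end{align}
\end{corollary}

\begin{remark}
For $d\ge n$, the logarithmic term is $2\gb\log n$, as obtained in \cite{FG1} for $d\gg n$. For $d=0$, the endpoint at the impurity contributes \eqref{gbias} in place of $\kappa_\alpha$. For the von Neumann entropy, the integral is
\[
\lambda_1(\mT)=\frac{\mT}{24}+\frac1{4\pi^2}\Big[\mT\Li_2(\mT)-\tfrac12(1-\mT)\log^2(1-\mT)\Big].
\]
Thus, $2\lambda_1\ne\kappa_1$, and the limits of vanishing bias and of large $n$ do not commute.
\end{remark}

\bprf
Let $Q_j$ project onto the lead $j$, and let $X,Y$ be as in the previous proof. For $(z,z')=(Q_2,0)$, the projection $Y$ has rank one, and $\tr\Phi_\alpha(X,Y)=f_\alpha((1-\tau)a_{22}(k+0)+\tau a_{22}(k-0))$. For $k>0$, we have $a_{22}(k)=\varrho_2$ and $a_{22}(-k)=\mT\varrho_1+(1-\mT)\varrho_2$. This gives $\Gamma(Q_2)$, and the jumps at $k_2$, $-k_1$, and $-k_2$ give the three terms of $\gb$.

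Next, let $(z,z')=(S^*Q_2S,Q_2)$. At $k_1$, the projection $X=0\oplus Q_1$ has rank one, and $\tr XY=\tau\mT(k_1)$. At $k_2$, the projection $1-X=Q_2\oplus0$ has rank one, and $\tr(1-X)Y=1-(1-\tau)\mT(k_2)$. In both cases, $\tr\Phi_\alpha(X,Y)$ is the value of $f_\alpha$ at this number, which proves \eqref{gbias}. Finally, $\gamma(r)$ equals $2\gb$ for $r<\min(d,n)$, it equals $\gb+\gi$ for $d\le r<n$, and it vanishes for $r\ge n$.
\eprf

\section{Entanglement production}
\label{sec:time}

We turn to the approach to the NESS. The subsystem is now a union of entire leads, described by a constant diagonal projection $Q$, and its entropy at time $t$ is
\[
\mS_\alpha(t):=\tr f_\alpha(QC_tQ).
\]

\begin{thm}[Entropy growth]\label{thm:time}
Let $\beta_j=\infty$ and $-1<\mu_j<1$ for all $j$, and let $\alpha>0$. Then, for $t\ge1$,
\[
\mS_\alpha(t)=t\int_{-1}^1\frac{\dd e}{2\pi}\,\tr f_\alpha(QS\varrho S^*Q)+2\gi(Q)\log t+\mO(1),
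\]
where $S$ is evaluated at $k=\arccos(-e)$, and $\gi$ is the coefficient \eqref{gimp} for $\Phi=\Phi_\alpha$.
\end{thm}

\begin{remark}
For two leads without bias, $\mS_\alpha(t)=2\kappa_\alpha(\mT(k_F))\log t+\mO(1)$, as predicted in \cite{EP2}. With bias, the rate is $\int_{\mu_2}^{\mu_1}f_\alpha(\mT)\,\dd e/2\pi$, in agreement with \cite{KL}, and the logarithmic coefficient is twice \eqref{gbias}. It depends on the impurity only through the transmission probabilities at the two Fermi energies.
\end{remark}

\bprf
With $Q_t:=\e^{\ii th}Q\e^{-\ii th}$ and $\Phi^t:=\Phi_\alpha(C_0,Q_t)$, we have $\mS_\alpha(t)=\tr\Phi^t$. All the relations $\approx$ below are uniform in $t$. We choose a smooth partition of unity $1=\chi_-+\chi+\chi_+$ on the energy axis such that $\chi\in C_0^\infty(-1,1)$, $\chi_-$ is supported below all the $\mu_j$, and $\chi_+$ is supported above them.

\step{Step 1: Band edges}
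Let $T:=\chi_\pm(h_0)$. Since $h-h_0$ has finite rank, Lemma \ref{lem:calc}(a) gives $T\approx\chi_\pm(h)$. As $T$ commutes with $Q$, we get $TQ_t\approx Q_tT$. Moreover, $TC_0\approx\epsilon T$ with $\epsilon=1$ for $\chi_-$ and $\epsilon=0$ for $\chi_+$. Hence, $T\Phi^t\approx f_\alpha(\epsilon Q_t)T=0$.

\step{Step 2: Interior of the band}
Let now $T$ be the operator of Lemma \ref{lem:comm}(d) associated with the chart $e(k)$ on $(0,\pi)$ and a cutoff $\tilde\chi$ which equals one on $\supp(\chi\circ e)$. We extend $S$ from $\supp\tilde\chi$ to a smooth unitary function of $e\in\R$ which is constant outside a compact set. With $F_0,F$ from Appendix \ref{app:wave}, we have $F_0F^*=\theta(1-R)P(1+J)\theta$. By Lemma \ref{lem:comm}(a), $\tilde\chi RP\theta\approx0$, $\tilde\chi PJ\theta\approx0$, and $RPJ\approx S(1-P)$. Using $F^*F\approx1$ and Lemma \ref{lem:comm}(d), we find
\[
T_0:=TF_0\approx WTF,\qquad W:=P_0-S(1-P_0).
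\]
Since $W^*W\approx1$ and $TF\e^{\ii th}=\e^{\ii te}TF$, it follows that $T_0\e^{\pm\ii th}\approx W\e^{\pm\ii te}W^*T_0$. Moreover, we have $T_0Q=QT_0$, $W^*QW\approx QP_0+S^*QS(1-P_0)$, and $\e^{\ii te}P_0\e^{-\ii te}=P_t$. Therefore, $T_0Q_t\approx\tilde Q_tT_0$, where
\[
\tilde Q_t:=Q(1-P_0)+S^*QS\,P_{(0,t]}+QP_t\approx W\big(QP_t+S^*QS(1-P_t)\big)W^* .
\]
Since also $T_0C_0=\varrho T_0$ and $\chi(h_0)\approx T_0^*\chi T_0$, Lemma \ref{lem:calc}(a) and Step 1 give
\[
\Phi^t\approx\chi(h_0)\Phi^t\approx T_0^*\chi\Phi_\alpha(\varrho,\tilde Q_t)T_0 .
\]
As $\Phi_\alpha(\varrho,Q)=0$, Proposition \ref{prop:line}(a) applies, and $T_0T_0^*\chi=\chi$ yields $\mS_\alpha(t)=\tr\chi\Phi_\alpha(\varrho,\tilde Q_t)+\mO(1)$. In the volume term, $\chi$ can be dropped, since $\varrho$ equals $0$ or $1$ wherever $\chi\neq1$. For $r<t$, the two endpoints $0$ and $t$ contribute $\gi(Q)$ each, by Lemma \ref{lem:sym} and the continuity of $a$ at $0$ and $\pi$. For $r\ge t$, there is no contribution.
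\eprf

\appendix

\section{Wave operator}
\label{app:wave}

Let $F_0$ be $\theta(1-R)P$ on the leads and zero on the sample. This sine transform maps the leads unitarily onto the range of $\theta$, and $F_0h_0=e(k)F_0$.

\begin{lemma}[Scattering]\label{lem:wave}
The junction has the following properties.
\begin{enumerate}
\item[(a)] $S$ extends to a smooth unitary function on $\T$ with $S(-k)=S(k)^*$.
\item[(b)] $1-1_{\rm ac}(h)$ has finite rank, $\Omega$ exists, and $\Omega\Omega^*=1_{\rm ac}(h)$.
\item[(c)] $F:=F_0\Omega^*$ satisfies $F^*F=1_{\rm ac}(h)$ and $Fh=e(k)F$, and it acts on the leads as $\theta(1+J)P$.
\end{enumerate}
\end{lemma}

\bprf
Outside a finite set, $M(k)$ is Hermitian and even in $k$, so that \eqref{S} is unitary with $S(-k)=S(k)^*$. Being bounded and rational in $\e^{\ii k}$, it has no poles on $\T$.

Let $\zeta=-(u+u^{-1})/2$ be nonreal, with $|u|<1$. If $(h-\zeta)[\xi,f]$ is supported on the sample and the sites $x=1$, then $f(x)=u^{x-1}f(1)$, and $[\xi,f(1)]$ solves a finite linear system which is rational in $u$. The compression of the resolvent to this finite dimensional cyclic subspace is thus rational in $u$. Hence, the singular spectrum consists of finitely many eigenvalues of finite multiplicity. The rest of (b) is the Kato--Rosenblum theorem, by which the wave operators of a trace class perturbation exist and are complete, see Yafaev \cite{Y}.

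In (c), only the last assertion remains to be shown. For $c\in\C^m$, let $\Psi_kc:=[\xi,f]$ with
\[
f(x):=(\e^{-\ii kx}+\e^{\ii kx}S(k))c,\qquad \xi:=\tfrac12(h_{\rm s}-e(k))^{-1}v^*f(1).
\]
By \eqref{S}, $f(0)=M(k)f(1)=v\xi$, so that $\Psi_kc$ solves the eigenvalue equation of $h$ at the energy $e(k)$. Let $\vi\in C_0^\infty((0,\pi),\C^m)$ vanish near the points where $e(k)$ is an eigenvalue of $h_{\rm s}$, and let $g:=\int\Psi_k\vi(k)\,\dd k/2\pi$. The components of $\e^{\ii th}g-\e^{\ii th_0}F_0^*\vi$ on the leads are
\[
\int_0^\pi\frac{\dd k}{2\pi}\,\e^{\ii(te(k)+kx)}(1+S(k))\vi(k)=\mO((t+x)^{-2}),\qquad t\ge0,
\]
since the phase has the derivative $t\sin k+x$. The component on the sample tends to zero, too. Hence, $\Omega F_0^*\vi=g$. As such $\vi$ are dense, the assertion follows by taking adjoints.
\eprf

\section{Negligible operators}
\label{app:ideal}

Sums and adjoints of negligible families are negligible, and so are their products with bounded families. Families of bounded rank and norm are negligible, and negligible families have bounded traces.

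\begin{lemma}[Commutators]\label{lem:comm}
The following relations hold uniformly in $y$ and $r>0$.
\begin{enumerate}
\item[(a)] On the circle, $[\vi,P_y]\approx0$ for smooth $\vi$. On the line, $[\vi(rk),P_y]\approx0$, uniformly for $\vi$ in a bounded subset of $C_0^\infty(\R)$.
\item[(b)] $\vi(rk)P_I\approx0$ for $\vi\in C_0^\infty(\R)$, uniformly for intervals with $|I|\le r$.
\item[(c)] $[\zeta(k),g(x-y)]\approx0$ for scalar functions with $\zeta',g'\in C_0^\infty(\R)$.
\item[(d)] Let $\phi$ be a smooth chart with $\phi'>0$ on an open arc of $\T$, and let $\chi$ be real, smooth, and compactly supported in this arc. Let $T:L^2(\T)\to L^2(\R)$ be the multiplication by $\chi$ followed by the unitary change of variables $\phi$. Then, $TP_0\approx P_0T$. If $\phi$ is a translation, then $TP_y\approx P_yT$ for $y\in\Z$.
\end{enumerate}
\end{lemma}

\bprf
By translations in $x$ and dilations, we may take $y=0$, $r=1$, and $I\subset[0,1]$. On the circle, $[\vi,P_0]$ consists of two Hankel matrices with rapidly decaying entries. Truncation shows that their singular values decay rapidly. The Cayley transform reduces the line to the circle, which proves (a).

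An operator with a Schwartz kernel is negligible, by truncation in the Hermite basis. For (b), we write $\vi P_I=\vi(k)g(x)P_I$ with $g\in C_0^\infty(\R)$, and we note that $\vi(k)\hat g(k-k')$ is a Schwartz function. In (c), the kernel is a multiple of $\widehat{g'}(k-k')(\zeta(k)-\zeta(k'))/(k-k')$. It is a Schwartz function since the quotient has bounded derivatives and vanishes unless the segment from $k$ to $k'$ meets $\supp\zeta'$. In (d), assertion (a) allows us to insert cutoffs on both sides of $P_0$. It then suffices to note that the difference of the two kernels,
\[
\frac1{2\pi}\bigg[\frac1{\e^{-\ii(k-k'+\ii0)}-1}-\frac{\ii\sqrt{\phi'(k)\phi'(k')}}{\phi(k)-\phi(k')+\ii0}\bigg],
\]
is smooth for $k,k'$ in the arc.
\eprf

The estimate behind the next lemma is of the type proved by Sobolev \cite{S}. We give a short proof of the version needed here.

\begin{lemma}[Functional calculus]\label{lem:calc}
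Let $\Phi$ be an admissible expression, and let $T$, $X=(X_1,X_2)$, and $Y=(Y_1,Y_2)$ be bounded families with $X_i^*\approx X_i$ and $Y_i^*\approx Y_i$.
\begin{enumerate}
\item[(a)] If $TX_i\approx Y_iT$ for $i=1,2$, then $T\Phi(X)\approx\Phi(Y)T$.
\item[(b)] If $TX_i\approx TY_i\approx Y_iT$ for $i=1,2$, then $T\Phi(X)\approx T\Phi(Y)$.
\item[(c)] $\Phi$ is H\"older continuous in the operator norm on bounded sets of operators.
\end{enumerate}
\end{lemma}

\bprf
Let $f$ be admissible, let $A,B$ be bounded selfadjoint families, let $\|T\|\le1$, and set $L:=TA-BT$. By a dyadic partition of unity, $f$ is, on any bounded interval, a finite sum of series $\sum_{n\ge0}2^{-n\delta}\vi_n(2^n(\lambda-\lambda_0))$ with $\{\vi_n\}$ bounded in $C_0^\infty(\R)$. We may take $\lambda_0=0$. With $u(\lambda):=(\lambda-\ii)/(\lambda+\ii)$, we have Fourier expansions $\vi_n=\sum_{l\in\Z}c_{nl}u^l$, where $\sup_n|c_{nl}|$ decays rapidly in $l$. The $j$th singular value of
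\[
Tu(2^nA)-u(2^nB)T=2^{n+1}\ii\,(2^nB+\ii)^{-1}L(2^nA+\ii)^{-1}
\]
is at most $2\min(1,2^ns_j(L))\le2(2^ns_j(L))^{\delta/2}$. The corresponding difference for $u^l$ is a sum of $|l|$ terms, each of which is this operator multiplied by unitaries. Summing over $l$ and $n$, and using the subadditivity of $\|\cdot\|_p^p$ for $p\le1$, we get
\[
\|Tf(A)-f(B)T\|_p^p\le c_p\sum_js_j(L)^{p\delta/2},\qquad
\|Tf(A)-f(B)T\|\le c\|L\|^{\delta/2}.
\]
By the first bound, the pair of relations $T\Psi(X)\approx\Psi(Y)T$ and $T\Psi(X)^*\approx\Psi(Y)^*T$ is preserved under $\Psi\mapsto f(\re\Psi)$. It is also preserved under the algebraic operations, and (a) follows by induction. Applying (a) twice gives (b). The second bound with $T=1$ gives (c), again by induction.
\eprf

\section{Trace asymptotics on the line}
\label{app:line}

Let $a$ be a bounded Hermitian matrix function on $\R$ which is smooth outside a finite set $\mJ$, and smooth up to each point of $\mJ$ from both sides. Let $z_0,\dots,z_N$ be Hermitian matrix functions, each the sum of a constant and a $C_0^\infty$ function. We assume that $z_0=z_N$ is constant and that $\Phi(a(k),z_0)=0$ for all $k$, where $\Phi$ is an admissible expression. For a partition of $\R$ into consecutive intervals $I_0,\dots,I_N$ of length at least one, we set
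\[
\Op(z):=\sum_{i=0}^Nz_i(k)P_{I_i}.
\]
We write $i\sim_rj$ if $i<j$, if $I_i$ and $I_j$ are longer than $r$, and if no interval between them is longer than $r$. Moreover, $U_k^{ij}:=U_k(z_i(k),z_j(k))$ is defined by \eqref{Uk}.

\begin{proposition}[Trace formula]\label{prop:line}
The operators below are of trace class, and the remainders are bounded uniformly in the partition.
\begin{enumerate}
\item[(a)] For scalar $\chi\in C_0^\infty(\R)$,
\begin{align*}
\tr\chi\Phi(a,\Op(z))={}&\sum_{0<i<N}|I_i|\int\frac{\dd k}{2\pi}\,\chi\tr\Phi(a,z_i)\\
&+\int_1^\infty\frac{\dd r}r\sum_{k\in\mJ}\sum_{i\sim_rj}\chi(k)\tr U_k^{ij}+\mO(1).
\end{align*}
\item[(b)] Let the endpoints of the partition form a symmetric set containing $0$, and let $\chi$ be a smooth matrix function supported sufficiently close to $0$. Then,
\[
\tr\chi R\,\Phi(a,\Op(z))=\int_1^\infty\frac{\dd r}r\,\tr\big[(\sigma_1\otimes\chi(0))U_0^{ij}\big]+\mO(1),
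\]
where $i\sim_rj$ is the pair lying on opposite sides of the origin.
\end{enumerate}
\end{proposition}

\bprf
Let $K:=1$ in (a) and $K:=R$ in (b). We fix an even $\psi\in C_0^\infty(-2,2)$ which equals one on $[-1,1]$, and we set $\psi_r(k):=\psi(rk)$. By a partition of unity and translations in $k$, we may assume that $\supp\chi\subset(-2^{-n_0},2^{-n_0})$ for some $n_0\ge0$, and that $\mJ$ contains no nonzero point with $|k|\le2^{1-n_0}$. If $0\notin\mJ$, then $\tr U_0^{ij}=0$ as in Lemma \ref{lem:sym}(a), so we may add $0$ to $\mJ$.

\step{Step 1: The volume term}
Let $q_\pm$ be the characteristic function of $\pm k>0$. For the data $b=(a,z_0,\dots,z_N)$, we set
\[
E(b):=\sum_\pm\sum_iq_\pm\Phi(a,z_i)P_{I_i}q_\pm,\qquad D(b):=\Phi(a,\Op(z))-E(b).
\]
Only bounded intervals contribute to $\chi KE(b)$, which is therefore of trace class by Lemma \ref{lem:comm}(b). For $K=1$, its trace is the volume term in (a). For $K=R$, its trace vanishes since $q_\pm Rq_\pm=0$. It remains to study $\chi KD(b)$.

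Let $b_\infty$ be the frozen data, in which $a$ is replaced by $\sum_\pm a(\pm0)q_\pm$ and $z_i$ by $z_i(0)$, and let
\[
b_n:=b_\infty+\psi_{2^n}(b-b_\infty),\qquad n\ge n_0 .
\]
We apply Lemma \ref{lem:calc}(b) to an even cutoff $T$ which equals one on $\supp\chi$ and is supported where $b=b_{n_0}$. This gives $\chi KD(b)\approx\chi KD(b_{n_0})$.

\step{Step 2: Dyadic shells}
Let $\eta\in C_0^\infty(\R\setminus\{0\})$ be even and equal to one for $\frac12\le|k|\le2$, and let $\eta_n(k):=\eta(2^nk)$. We claim that, uniformly in $n$ and in the partition,
\begin{equation}\label{shell}
\eta_nD(b_n)\approx0,\quad\eta_nD(b_{n+1})\approx0\quad(n\ge n_0),\qquad
\eta_nD(b_\infty)\approx0\quad(n\in\Z).
\end{equation}
Let $(\tilde a,\tilde z)$ be any of these three sets of data. After a dilation by $2^n$, the functions $\eta_n$, $\eta_nq_\pm$, $\eta_n\tilde a$, and $\tilde z_i-z_i(0)$ lie in a fixed bounded subset of $C_0^\infty(\R)$. By Lemma \ref{lem:comm}(a), their commutators with the $P_{I_j}$ are negligible. Hence, $T_i:=\eta_nP_{I_i}$ satisfies $T_i\tilde a\approx\tilde aT_i$ and $T_i\Op(\tilde z)\approx\tilde z_iT_i$, and Lemma \ref{lem:calc}(a) gives
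\[
\eta_n\Phi(\tilde a,\Op(\tilde z))\approx\sum_i\Phi(\tilde a,\tilde z_i)T_i\approx\eta_nE(\tilde a,\tilde z).
\]
This proves \eqref{shell}.

\step{Step 3: Freezing}
Let $\Delta_n:=D(b_n)-D(b_{n+1})$. The data $b_n$ and $b_{n+1}$ differ only where $\eta_n=1$. Hence, $(1-\eta_n)\Delta_n\approx0$ by Lemma \ref{lem:calc}(b), and, by \eqref{shell}, $\Delta_n$ is negligible uniformly in $n$. On the other hand, $\|b_n-b_\infty\|_\infty=\mO(2^{-n})$, so that $\|D(b_n)-D(b_\infty)\|=\mO(2^{-n\epsilon})$ for some $\epsilon>0$ by Lemma \ref{lem:calc}(c). Therefore,
\[
\|\Delta_n\|_1\le\|\Delta_n\|^{1/2}\,\|\Delta_n\|_{1/2}^{1/2}=\mO(2^{-n\epsilon/2}),
\]
and summation over $n$ gives $\|D(b_{n_0})-D(b_\infty)\|_1=\mO(1)$. Furthermore, $\chi-\chi(0)\psi$ is $\mO(2^{-n})$ on the shell $2^{-n}\le|k|<2^{1-n}$, on which $\eta_n=1$. Summing over these shells and using \eqref{shell}, we conclude that
\begin{equation}\label{frozen}
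\|\chi KD(b)-\chi(0)K\psi D(b_\infty)\|_1=\mO(1).
\end{equation}

From now on, all data are frozen. Then, $\Op(z)$ is the multiplication by a step function $z(x)$, we have $E=\sum_\pm q_\pm\Phi(a(\pm0),z(x))q_\pm$, and we write $D[z]$ for $D$. Note that $D[z]=0$ for constant $z$. Moreover, if $T$ is scalar in $\C^m$ and has negligible commutators with $q_\pm$ and all the $P_y$, then Lemma \ref{lem:calc}(b), applied to $\Phi(a,z(x))$ and to $\Phi(a(\pm0),z(x))$, shows that
\begin{equation}\label{local}
Tz(x)\approx T\tilde z(x)\quad\Longrightarrow\quad TD[z]\approx TD[\tilde z].
\end{equation}

\step{Step 4: Separation of scales}
Let $1=r_0<\dots<r_L$ be the distinct numbers among $1$ and the finite lengths $|I_i|$, so that $L<N$. With $r_{L+1}:=\infty$ and $\psi_\infty:=0$, we have $\psi=\sum_{l=0}^L(\psi_{r_l}-\psi_{r_{l+1}})$. We fix one term $w=\psi_r-\psi_{r'}$ of this sum. Each interval is either short, $|I_i|\le r$, or long, $|I_i|\ge r'$. Let $\tilde z$ be the step function obtained by extending, for each pair $i\sim_rj$, the intervals $I_i$ and $I_j$ to the midpoint between them. By Lemma \ref{lem:comm}(b), $wP_I\approx0$ for short intervals $I$, and \eqref{local} gives
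\[
wD[z]\approx wD[\tilde z].
\]
If $r'=\infty$, then $\tilde z$ is constant, and $wD[z]\approx0$.

Let $r'<\infty$. The midpoints $y_1<\dots<y_s$ are at least $r'$ apart. Let $z^\nu$ be the step function with a single step at $y_\nu$ which agrees with $\tilde z$ near $y_\nu$. We claim that
\begin{equation}\label{decouple}
wD[\tilde z]\approx\sum_{\nu=1}^swD[z^\nu].
\end{equation}
Since the frozen symbol $a$ is dilation invariant, we may assume $r'=1$. Then, $w=w\zeta$ with $\zeta:=1-\psi_2$. Let $g$ be smooth, with $g(x)=0$ for $x\le\frac13$ and $g(x)=1$ for $x\ge\frac23$. We set $g_0:=1$, $g_s:=0$, and $g_\nu(x):=g(x-y_\nu)$ otherwise. Lemma \ref{lem:comm}(c), applied to $\zeta$ and $\zeta q_\pm$, gives $\zeta g_\nu q_\pm\approx g_\nu\zeta q_\pm\approx q_\pm\zeta g_\nu$. By Lemma \ref{lem:comm}(a), the commutators $[\zeta g_\nu,P_y]$ are negligible, too. Thus, \eqref{local} applies to the operators $\zeta g_\nu$ and their differences. Now, $\tilde z=z^\nu$ on the support of $g_{\nu-1}-g_\nu$, whereas $z^\nu$ is constant on the support of $1-g_{\nu-1}$ and on that of $g_\nu$. Hence,
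\[
\zeta(g_{\nu-1}-g_\nu)D[\tilde z]\approx\zeta(g_{\nu-1}-g_\nu)D[z^\nu]\approx\zeta D[z^\nu].
\]
Summing over $\nu$ and multiplying by $w$, we obtain \eqref{decouple}.

\step{Step 5: A single step}
Let $y=y_\nu$ belong to the pair $i\sim_rj$. Then, $D[z^\nu]=\e^{\ii ky}D_0\e^{-\ii ky}$, where $D_0$ is the operator with the same step at the origin. We map $f\in L^2(\R)$ to $\e^{u/2}[f(\e^u),f(-\e^u)]$ and take the Fourier transform in $u$, with dual variable $\xi$. This Mellin transform turns $q_+$ into $\diag(1,0)$ and $R$ into $\sigma_1$. The kernel of $P_0$ is $\ii/(2\pi(k-k'+\ii0))$, and
\[
\frac\ii{2\pi}\int_0^\infty\dd k\,\frac{k^{-1/2+\ii\xi}}{1-k+\ii0}=\frac{1+\tanh\pi\xi}2,\qquad
\frac\ii{2\pi}\int_0^\infty\dd k\,\frac{k^{-1/2+\ii\xi}}{1+k}=\frac\ii{2\cosh\pi\xi}.
\]
Together with $RP_0R=1-P_0$, this shows that $P_0$ becomes the multiplication by $p_\tau$ with $\tau=(1+\tanh\pi\xi)/2$. Let $\vi(\tau)$ be the argument of $\mU$ in the definition of $U_0^{ij}$. The diagonal part of $p_\tau$ is $\tau p_1+(1-\tau)p_0$, so that $D_0$ becomes the multiplication by $\vi(\tau)-\tau\vi(1)-(1-\tau)\vi(0)$. By Lemma \ref{lem:calc}(c), this symbol decays exponentially in $\xi$. Since $\dd\xi/2\pi=\dd\tau/(4\pi^2\tau(1-\tau))$, the operator $D_0$ is a convolution in $u$ whose kernel is continuous and equals $U_0^{ij}$ on the diagonal.

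The operator $wD_0$ is of trace class by \eqref{shell}, since $w$ has compact support in $\R\setminus\{0\}$. The traces can thus be computed from the kernel. Using Frullani's integral $\int_0^\infty w(k)\,\dd k/k=\log(r'/r)$, we find
\[
\tr wD[z^\nu]=\log(r'/r)\tr U_0^{ij}.
\]
In the situation of (b), we find
\[
\tr\chi(0)RwD[z^\nu]=\int_0^\infty\frac{\dd k}k\,w(k)\tr\big[(\e^{-2\ii ky\sigma_3}\sigma_1\otimes\chi(0))U_0^{ij}\big].
\]
For the central pair, we have $y=0$, and this equals $\log(r'/r)\tr[(\sigma_1\otimes\chi(0))U_0^{ij}]$. For all other pairs, we have $|y|\ge r'$. Since $\int_0^\infty|(w/k)'|\,\dd k=\mO(r')$, an integration by parts shows that their contribution is $\mO(1)$.

Finally, the relation $\sim_r$ does not change for $r_l\le r<r_{l+1}$. For $r\ge r_L$, its only pair is $(0,N)$, and $U_0^{0N}=0$. Summing over the boundedly many $\nu$ and $l$ and using \eqref{frozen}, we obtain (a) and (b).
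\eprf

\end{document}
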